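# Almost all equations over finite and polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost every equation over a finite solvable group has a solution in a larger finite solvable group of the same derived length. Almost every equation over a polycyclic group has a solution in a larger solvable group. Over an arbitrary finite group, almost every equation can be solved in a finite group with no new nonabelian composition factors. The same holds for systems with as many equations as unknowns. The proofs rest on a counting lemma, which also gives an injectivity theorem for the derived series valid for every such system over every group.

## 0. Introduction

Let $G$ be a group, let $X=\{x_1,\dots,x_k\}$ be a set of unknowns ($k\ge1$), and put $F=G*F(X)$. A *square system* over $G$ is a tuple $w=(w_1,\dots,w_k)\in F^k$, read as the equations $w_i=1$. It *has a solution* in a group $\widetilde G\supseteq G$ if some homomorphism $F\to\widetilde G$ is the identity on $G$ and kills all $w_i$. Throughout, $R$ is the normal closure of the $w_i$ in $F$, and $\Gamma=F/R$.

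A system of equations, finite or not, is *nonsingular* if the rows of its exponent-sum matrix are linearly independent over $\mathbb Q$. An equation with one unknown is *unimodular* if its exponent sum is $\pm1$.

Gerstenhaber and Rothaus [GR62] proved that a finite nonsingular system over a finite group has a solution in a larger finite group. The recent preprint [OAI26], which we do not use, gives a proof of Howie's conjecture [How81] that nonsingular systems are solvable over all groups. Neither result provides a *solvable* solution group when $G$ is solvable.

Positive results of this kind restrict the torsion or the exponent sums. Shmel'kin [Sh67] treats torsion-free nilpotent groups, and unimodular systems over nilpotent groups. For solvable groups, let $\mathcal S$ denote the class of groups with a finite subnormal series whose factors are abelian and, except possibly the bottom one, torsion-free.

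**Theorem KMR** (Klyachko, Mikheenko, Roman'kov [KMR24]). *Every nonsingular system, finite or infinite, over a group from $\mathcal S$ has a solution in a larger group from $\mathcal S$.*

Mikheenko [M24] allows $p$-torsion for one prime $p$, provided the system is nonsingular modulo $p$. In general, a unimodular equation over a finite solvable group can force the derived length to grow ([KMR24], [M26a], [M26b]). This leads to the following question.

**Question** ([M26a], Question 2). *Does every unimodular equation over a solvable group have a solution in a solvable group?*

We do not settle this question for every equation. We show that, for finite and polycyclic groups with arbitrary torsion, the answer is positive for almost every equation.

Suppose that $G$ is finitely generated, and fix a finite symmetric generating set $Y\ni1$. Choose $w_1,\dots,w_k$ independently and uniformly among all words of length $n$ in the alphabet $Y\sqcup X^{\pm1}$. A property holds for *almost all* square systems if its probability tends to $1$ as $n\to\infty$, with $k$ fixed.

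Unimodular equations are rare in this model, so we treat them separately. Let $k=1$, and let $e(u)$ be the exponent sum of the unknown $x$ in $u$. A property holds for *almost all unimodular equations* if it holds for $ux^{1-e(u)}=1$ for almost all $u$.

**Main theorem.**

**(a)** *Almost all square systems over a finite solvable group $G$ have a solution in a finite solvable group with the same derived length and the same prime divisors of the order. If $G$ is nilpotent, this group can be chosen nilpotent.*

**(b)** *Almost all square systems over a finite group $G$ have a solution in a finite group each of whose nonabelian composition factors is isomorphic to a composition factor of $G$.*

**(c)** *Let $G$ be a finitely generated group with a subgroup of finite index from $\mathcal S$. Then almost all square systems over $G$ have a solution in a virtually solvable group. If $G$ is solvable, this group can be chosen solvable.*

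*For solvable $G$, assertions* (a) *and* (c) *also hold for almost all unimodular equations.*

Assertion (c) covers all polycyclic groups, all finitely generated abelian-by-polycyclic groups, and all finitely generated solvable linear groups of characteristic zero.

The main ingredient is not probabilistic. In its simplest form it reads as follows, where $G^{(n)}$ is the $n$th term of the derived series.

**Alternative.** *For every square system over every group $G$ and every $n$, either $\Gamma/\Gamma^{(n)}$ is infinite, or the natural homomorphism $G/G^{(n)}\to\Gamma/\Gamma^{(n)}$ is injective.*

Thus, if $G$ has derived length $d$ and $\Gamma/\Gamma^{(d)}$ is finite, then this finite group contains both $G$ and a solution. The alternative is analogous to the injectivity theorems of Stallings [St65] and of Cochran and Harvey [CH05]. The latter concerns the torsion-free derived series, whereas here the series is the ordinary one and its factors are finite.

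Some of the other ingredients are borrowed. Lemma 2 is a form of the covering and wreath-product construction of [NT22] and [KMR24]. For trivial $G$, Lemma 4 is essentially known; see [Wi19] and [RG26, Theorem 12]. The use of independent simple quotients in Lemma 5 follows Dunfield and Thurston [DT06].

## 1. Discouraging examples

The words "almost all" cannot be replaced by "all nonsingular" in (a). By [KMR24], there are elements $a,c$ of a metabelian group of order $42$ for which $xx^{-a}x^{a^2}=c$ has no solution in any metabelian overgroup. By the alternative, $\Gamma/\Gamma''$ is infinite for this equation.

The two cases of the alternative are not exclusive. For the equation $x^2=1$ over the group of order two, $\Gamma$ is infinite dihedral, and both cases hold for $n=2$. One extra equation destroys the alternative: consider the system $x=1$, $x=g$ with $g\notin G'$.

Finally, (a) has no analogue for the nilpotency class.

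**Proposition 1.** *Let $G$ be a finite nonabelian nilpotent group. For every $c$, an asymptotically positive proportion of equations with one unknown over $G$ have no solution in nilpotent groups of class at most $c$.*

**Proof.** The finitely generated nilpotent group $F/\gamma_{c+1}(F)$ is generated by $x$ and its torsion subgroup, which is finite. Hence some power $x^M$, $M>0$, is central in it. The subgroup $N=\langle x^M\rangle\gamma_{c+1}(F)$ is therefore normal and of finite index in $F$.

Take a noncentral $g\in G$ and any $w\in gN$. In a solution group of class at most $c$, the element $g$ would be a power of $x^M$ and would commute with $G$, which is impossible. The probability that $w\in gN$ tends to $1/|F:N|$ (see the proof of Lemma 3). ∎

## 2. Coverings and systems of equations

For a subgroup $P\le F$, let $T_P$ be the connected graph

- whose vertices are the double cosets $PfG$, where $f\in F$;
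- whose edges are the pairs $(Pf,x)$, where $x\in X$; such an edge goes from $PfG$ to $PfxG$.

This is the quotient by $P$ of the Bass–Serre tree of $F$. If $R\subseteq P$, then each word $w_i$, read from a coset $Pf$, traces a closed path. Attaching a $2$-cell along this path for every pair $(Pf,i)$ gives a complex $K_P$.

Let $N$ be a normal subgroup of finite index in $F$. With it we always associate
$$L=F/N,\qquad B=G\cap N,\qquad m=|F:GN|,\qquad r=k|L|-m+1 .$$
The graph $T_N$ has $m$ vertices and $k|L|$ edges, so $H_1(T_N)\cong\mathbb Z^r$. The group $L$ acts on $T_N$ from the left, transitively on vertices and freely on edges.

By the Kurosh theorem, $N$ is the free product of $m$ conjugates $B_1=B,B_2,\dots,B_m$ of $B$ and a free group of rank $r$. Therefore
$$N/N'=A_1\oplus\dots\oplus A_m\oplus\mathbb Z^r,\qquad A_j=B_j/B_j' .$$
The conjugation action of $L$ permutes the $A_j$ transitively, and the quotient of $N/N'$ by $\bigoplus A_j$ is the $L$-module $H_1(T_N)$.

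We call a square system $w$ *regular at $N$* if $w\in N^k$ and the images of the $w_i$ generate an $L$-submodule of finite index in $H_1(T_N)$. The second condition means that $H_1(K_N)$ is finite.

Below, $\mathbb Z_p$ denotes the ring of $p$-adic integers.

**Lemma 1.** *Let $\Lambda$ be $\mathbb Z$ or $\mathbb Z_p$. Let $W$ be a $\Lambda[L]$-submodule of $(N/N')\otimes\Lambda$ generated by $k$ elements, and suppose that its image in $H_1(T_N)\otimes\Lambda$ has finite index. Then*

1. *the $\Lambda$-module $D=W\cap\bigoplus_j(A_j\otimes\Lambda)$ is generated by $m-1$ elements;*
2. *$W\cap(A_j\otimes\Lambda)=0$ for every $j$.*

**Proof.** Over $\Lambda$, the module $W$ is an image of a free module of rank $k|L|=r+m-1$. The composite map
$$\Lambda^{r+m-1}\to W\to H_1(T_N)\otimes\Lambda=\Lambda^r$$
has rank $r$. Its kernel is thus free of rank $m-1$, and it maps onto $D$. This proves the first assertion.

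Suppose that $0\ne a\in W\cap(A_j\otimes\Lambda)$. Since $L$ permutes the summands transitively and preserves $W$, the module $D$ contains a translate of $a$ in each summand. Hence $D$ contains a direct sum of $m$ copies of the nonzero cyclic module $\Lambda a$. This sum needs $m$ generators. But, over a principal ideal domain, submodules of an $(m-1)$-generated module are $(m-1)$-generated. This is a contradiction. ∎

**Proof of the alternative.** Suppose that $\Gamma/\Gamma^{(n)}$ is finite, and let $N_i$ be the preimage of $\Gamma^{(i)}$ in $F$. We show by induction that $G\cap N_i=G^{(i)}$ for $i\le n$. This is clear for $i=0$.

Let $i<n$ and $N=N_i$, so that $B=G^{(i)}$. Let $W\subseteq N/N'$ be the submodule generated by the images of $w_1,\dots,w_k$. The quotient $(N/N')/W=\Gamma^{(i)}/\Gamma^{(i+1)}$ is finite. By Lemma 1, the group $A_1=G^{(i)}/G^{(i+1)}$ embeds in it. This means that $G\cap N_{i+1}=G^{(i+1)}$. ∎

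To handle infinite groups, we also need infinite coverings.

**Lemma 2.** *Suppose that $N'R\subseteq P\subseteq N$, that $B\in\mathcal S$, and that $H_2(K_P)=0$. Then the system $w$ has a solution in an overgroup of $G$ having a solvable normal subgroup with quotient $L$.*

**Proof.** The group $\Sigma=F/N'R$ acts from the right on the set $\Omega$ of cosets $Pf$. For a group $\widetilde B\supseteq B$, consider the unrestricted wreath product $\widetilde B^{\,\Omega}\rtimes\Sigma$ with multiplication
$$(\alpha,\sigma)(\beta,\tau)=\bigl(\omega\mapsto\alpha(\omega)\beta(\omega\sigma),\ \sigma\tau\bigr).$$

Choose representatives $t_1,\dots,t_m$ of the double cosets $NfG$. Write each coset $Nf$ in one fixed way as $Nt_j\gamma$ with $\gamma\in G$, and put $\gamma(Pf)=\gamma$. For $g\in G$ and $\omega\in\Omega$, the element
$$c(\omega,g)=\gamma(\omega)\,g\,\gamma(\omega g)^{-1}$$
lies in $B$, and $g\mapsto(c(\cdot,g),g)$ is a homomorphism from $G$ to the wreath product. It is injective: an element $g$ of its kernel lies in $N$, so $\gamma(\omega g)=\gamma(\omega)$, and then $1=c(\omega,g)$ is conjugate to $g$.

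Substitute $(\omega\mapsto y_{\omega,x},\,x)$ for each $x\in X$, where the $y_{\omega,x}$ are new unknowns, one for each edge of $T_P$. The equation $w_i=1$ turns into a family of equations over $B$ indexed by $\omega\in\Omega$. The exponent-sum row of the equation indexed by $(\omega,i)$ is the boundary of the corresponding $2$-cell of $K_P$.

Since $H_2(K_P)=0$, the new system is nonsingular. By Theorem KMR, it has a solution in a solvable group $\widetilde B\supseteq B$. The corresponding wreath product is the required group, because $\Sigma$ has an abelian normal subgroup with quotient $L$. ∎

The next proposition obtains such a covering from regularity at just two subgroups of finite index.

**Proposition 2.** *Let $G$ be finitely generated, let $w$ be regular at $N$, and suppose that $B$ maps onto $\mathbb Z$. Let $2^a$ be the largest power of $2$ dividing $|H_1(K_N)|$. Put $s=a+m$ and $N_1=N'N^{2^s}R$. If $w$ is regular at $N_1$, then $H_2(K_P)=0$ for some subgroup $P$ with $N'R\subseteq P\subseteq N$.*

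**Proof.** We first show that

> *there is an epimorphism $\varphi\colon N\to\mathbb Z$ such that $\varphi(R)=0$ and $\varphi(B_j)\not\subseteq2^s\mathbb Z$ for every $j$.* $\quad(*)$

Choose epimorphisms $\theta_j\colon A_j\to\mathbb Z$, and let $W$ be the image of $R$ in $N/N'$. By Lemma 1, $D=W\cap\bigoplus A_j$ has $m-1$ generators. Hence there are integers $c_1,\dots,c_m$, not all even, such that the homomorphism $\theta=\sum c_j\theta_j$ on $\bigoplus A_j$ vanishes on $D$.

The subgroup $(\bigoplus A_j)/D$ has index $q=|H_1(K_N)|$ in the abelian group $N/N'R$. Thus $h\mapsto\theta(qh)$ is a homomorphism $N/N'R\to\mathbb Z$, and it maps $B_j$ onto $qc_j\mathbb Z$. Some $c_j$ is odd, and $L$ permutes the $A_j$ transitively. So, for every $j$, there are a homomorphism $\varphi_j\colon N/N'R\to\mathbb Z$ and an element $b_j\in B_j$ with $2^{a+1}\nmid\varphi_j(b_j)$.

Choose $n_1,\dots,n_m$ uniformly and independently in $\{0,\dots,2^s-1\}$, and put $\varphi=\sum n_i\varphi_i$. The residue of $\varphi(b_j)$ modulo $2^s$ is uniformly distributed on a subgroup of order at least $2^{s-a}=2^m>m$. Hence, for some choice of the $n_i$, all $m$ residues are nonzero. Dividing $\varphi$ by a generator of its image proves $(*)$.

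Put $P=\ker\varphi$. The infinite cyclic group $N/P=\langle t\rangle$ acts freely on the edges and on the $2$-cells of $K_P$, with $k|L|$ orbits of each. So the boundary map $C_2(K_P)\to C_1(K_P)$ is given by a square matrix $\Delta(t)$ over $\mathbb Z[t^{\pm1}]$. It suffices to show that $\det\Delta(t)\ne0$.

Let $P_1=\varphi^{-1}(2^s\mathbb Z)\supseteq N_1$. The complex $K_{P_1}$ is the quotient of $K_{N_1}$ by the finite group $P_1/N_1$. Therefore regularity at $N_1$ gives $H_1(K_{P_1};\mathbb C)=0$.

The cyclic group $N/P_1$ of order $2^s$ acts on $K_{P_1}$. Its vertex stabilisers are the images of the $B_j$, and they are nontrivial by $(*)$. Let $\zeta$ be a primitive root of unity of order $2^s$. A vertex orbit with nontrivial stabiliser contributes nothing to the $\zeta$-eigenspace of $t$. Thus the $\zeta$-eigenspace of the chain complex $C_*(K_{P_1};\mathbb C)$ is
$$\mathbb C^{k|L|}\xrightarrow{\ \Delta(\zeta)\ }\mathbb C^{k|L|}\longrightarrow0 .$$
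This complex is exact in the middle, so $\det\Delta(\zeta)\ne0$. ∎

## 3. Random systems

From now on, $G$ is finitely generated. Let $\widehat F$ be the profinite completion of $F$, and let $\overline N$ denote the closure of $N$ in it. We use two probability spaces:

- $\widehat F^{\,k}$, with its Haar measure;
- for $k=1$, the coset $U=e^{-1}(1)$ of the kernel of the exponent sum $e\colon\widehat F\to\widehat{\mathbb Z}$, with its invariant measure.

The abbreviation "a.e." refers to these measures. They are preserved when $G$ is replaced by a quotient.

**Lemma 3.** *An open subset of $\widehat F^{\,k}$ of measure one contains almost all square systems. An open subset of $U$ of measure one contains almost all unimodular equations.*

**Proof.** In any finite quotient of $F$, a random word performs a random walk. This walk is irreducible, and it is aperiodic because $1\in Y$. Hence its distribution tends to the uniform one. An open set of measure one contains unions of cosets of an open normal subgroup whose measures are arbitrarily close to one. This proves the first assertion.

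The map $u\mapsto ux^{1-e(u)}$ extends to a continuous map $\widehat F\to U$. It commutes with left multiplication by $\ker e$, so it preserves the measure. The second assertion therefore follows from the first. ∎

Let $N$ be a normal subgroup of finite index in $F$. The homomorphisms
$$N\to(N/N')\otimes\mathbb Z_p\to H_1(T_N)\otimes\mathbb Z_p$$
extend to continuous epimorphisms defined on $\overline N$. We call $w\in\overline N^{\,k}$ *$p$-regular at $N$* if the images of the $w_i$ generate a $\mathbb Z_p[L]$-submodule of finite index in $H_1(T_N)\otimes\mathbb Z_p$. For $w\in N^k$, this is equivalent to regularity, and the index is the $p$-part of $|H_1(K_N)|$.

**Lemma 4.** *For fixed $N$ and $p$, the set of tuples that are $p$-regular at $N$ is open, and the above index is locally constant on it. A.e. $w\in\widehat F^{\,k}$, and a.e. $w\in U$, is $p$-regular at $N$ for all primes $p$ and all $N$ such that $w\in\overline N^{\,k}$.*

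**Proof.** Put $H=H_1(T_N)\otimes\mathbb Z_p$. If the submodule generated by $v_1,\dots,v_k$ contains $p^aH$, then by Nakayama's lemma it does not change when the $v_i$ are changed modulo $p^{a+1}H$. This proves the first assertion.

There are countably many pairs $(N,p)$, so fix one. The module $H\otimes\mathbb Q_p$ is a submodule of the edge space $\mathbb Q_p[L]^k$ of $T_N$. By Maschke's theorem it is also a quotient of this space, so it is generated by $k$ elements.

Consider the matrix whose rows are the coordinates of the elements $lv_i$, where $l\in L$ and $1\le i\le k$. By the preceding paragraph, one of its minors of order $r$ is a nonzero polynomial $f$ in the coordinates of $v_1,\dots,v_k\in H$. The map $\overline N^{\,k}\to H^k$ preserves normalised Haar measure, and the zero set of a nonzero polynomial over $\mathbb Z_p$ has measure zero. This proves the assertion for $\widehat F^{\,k}$.

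Now let $k=1$ and $w_0\in U\cap\overline N$. The $p$-component of the exponent sum induces a linear form $e_p$ on $H$. The group $\overline N\cap\ker e$ maps onto $\ker e_p$. Indeed, if $u\in\overline N$ maps into $\ker e_p$, then $uw_0^{-e(u)}$ lies in $\ker e$ and has the same image in $H$.

Hence a random element of $U\cap\overline N$ maps to a uniformly random point of the affine hyperplane $e_p=1$. The nonzero polynomial $f$ is homogeneous, so it does not vanish identically on this hyperplane. Its zeros there again have measure zero. ∎

Taking $N=F$ shows, in particular, that almost all square systems are nonsingular.

It remains to deal with nonabelian chief factors. Let $G$ be finite, and let $B$ be a minimal normal subgroup of $G$ that is a direct power of a nonabelian simple group $S$. Consider the normal subgroups $N$ of finite index in $F$ with $G\cap N=B$. Call such an $N$ *bad for $w$* if $w\in\overline N^{\,k}$, but there is no normal subgroup $N_1\subseteq N$ of $F$ such that
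$$w\in\overline{N_1}^{\,k},\qquad G\cap N_1=\{1\},\qquad N/N_1\text{ is a finite direct power of }S .$$

**Lemma 5.** *For a.e. $w\in\widehat F^{\,k}$, only finitely many subgroups $N$ are bad.*

**Proof.** Fix $N$, and put $h=|\mathrm{Hom}(B,S)|\ge|S|+1$. By the Kurosh decomposition, exactly $(h^m-1)|S|^r$ homomorphisms $N\to S$ are nontrivial on at least one $B_j$. All of them are surjective. Their kernels are permuted by $L$, and the number $t$ of orbits satisfies
$$t\ \ge\ \frac{(h^m-1)\,|S|^r}{|\mathrm{Aut}\,S|\,|L|}.$$

For an orbit $O$, let $N_O$ be the intersection of its members. This is a normal subgroup of $F$ not containing $B$. Since $B$ is minimal normal in $G$, we have $G\cap N_O=\{1\}$.

A group maps onto the direct product of its quotients by finitely many distinct normal subgroups, provided these quotients are nonabelian and simple. Hence $N/N_O\cong S^{|O|}$, and, for a random $w\in\overline N^{\,k}$, the events $w\in\overline{N_O}^{\,k}$ are independent. Each has probability at least $|S|^{-k|L|}$, and each implies that $N$ is not bad.

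Recall that $r-k|L|=1-m$ and $|L|=m|G:B|$. So the measure of the set of $w$ for which $N$ is bad is at most
$$\exp\bigl(-t\,|S|^{-k|L|}\bigr)\ \le\ \exp\Bigl(-\frac cm\Bigl(1+\frac1{|S|}\Bigr)^{m}\Bigr),$$
where $c>0$ depends only on $G$.

A group with $d$ generators has at most $(n!)^d$ normal subgroups of index $n$. Thus the number of subgroups $N$ with a given $m$ is at most $\exp O(m\log m)$. The sum of the above bounds over all $N$ converges, and the Borel–Cantelli lemma completes the proof. ∎

## 4. Proof of the main theorem

**Finite groups.** We prove the following statement.

> *Let $G$ be finite. For a.e. $w\in\widehat F^{\,k}$, there is a normal subgroup $N$ of finite index in $F$ such that $w\in\overline N^{\,k}$, $G\cap N=\{1\}$, and $F/N$ has the same nonabelian composition factors as $G$, up to multiplicity. If $G$ is solvable, then $F/N$ can be chosen with the same derived length and the same prime divisors of the order as $G$, and this holds also for a.e. $w\in U$.* $\quad(**)$

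We argue by induction on $|G|$. For trivial $G$, take $N=F$. Otherwise, let $B$ be the last nontrivial term of the derived series if $G$ is solvable, and a minimal normal subgroup if it is not. Apply $(**)$ to $G/B$ and take the preimage in $F$. For a.e. $w$, this gives a subgroup $N$ with $w\in\overline N^{\,k}$ and $G\cap N=B$, such that $F/N$ has the properties prescribed for $G/B$.

*Case 1: $B$ is abelian.* For each prime $p$ dividing $|B|$, put $M_p=(N/N')\otimes\mathbb Z_p$. Let $W_p$ be its $\mathbb Z_p[L]$-submodule generated by the images of the $w_i$. By Lemma 4, we may assume that $w$ is $p$-regular at $N$. The groups $A_j$ are finite, so $M_p/W_p$ is a finite abelian $p$-group.

Let $N_1$ be the kernel of the homomorphism
$$N\to\bigoplus_{p\,\mid\,|B|}M_p/W_p .$$
It is normal and of finite index in $F$, and $w\in\overline{N_1}^{\,k}$. By Lemma 1, the Sylow subgroup $B\otimes\mathbb Z_p$ of $B$ embeds in $M_p/W_p$. Hence $G\cap N_1=\{1\}$.

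The factor $N/N_1$ is abelian and involves only primes dividing $|B|$. So $N_1$ is the required subgroup. This is the only case that occurs for solvable $G$, and the argument applies to $U$ without change.

*Case 2: $B$ is a direct power of a nonabelian simple group.* The exponent-sum matrix of a random $w\in\widehat F^{\,k}$ has independent uniform reductions modulo distinct primes. Its reduction modulo $p$ is singular with probability at least $1/p$. Since $\sum 1/p$ diverges, for a.e. $w$ the matrix is singular modulo infinitely many primes.

Each such prime $p$ gives an epimorphism $F\to\mathbb Z/p\mathbb Z$ whose continuous extension kills $G$ and all $w_i$. Intersect $N$ with its kernel. This changes neither $G\cap N$ nor the nonabelian composition factors of $F/N$, preserves the condition $w\in\overline N^{\,k}$, and makes the index at least $p$.

We thus have infinitely many choices of $N$. By Lemma 5, for a.e. $w$ one of them is not bad, and the corresponding $N_1$ is the required subgroup. This proves $(**)$.

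The set of $w$ admitting a subgroup $N$ as in $(**)$ is open. By Lemma 3, it contains almost all square systems (respectively, almost all unimodular equations). Each system in this set has a solution in the corresponding group $F/N\supseteq G$.

This proves (b) and the first assertion of (a). If $G$ is nilpotent, apply (a) to each of its Sylow subgroups, regarded as a quotient of $G$, and take the direct product of the resulting $p$-groups.

**Infinite groups.** Let $G$ be an infinite group as in (c). The class $\mathcal S$ is closed under taking subgroups, so $G$ has a *normal* subgroup $B\in\mathcal S$ of finite index. The group $B$ is finitely generated and infinite. Hence the first nontrivial factor of its series is an infinite finitely generated abelian group, and $B$ maps onto $\mathbb Z$.

By $(**)$ for $G/B$ and by Lemma 4, the following holds for a.e. $w_0\in\widehat F^{\,k}$ (and for a.e. $w_0\in U$ if $G$ is solvable).

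- There is a normal subgroup $N$ of finite index in $F$ with $w_0\in\overline N^{\,k}$ and $G\cap N=B$. If $G$ is solvable, so is $F/N$.
- The tuple $w_0$ is $2$-regular at $N$. Let $2^a$ be the corresponding index, and put $s=a+m$.
- The tuple $w_0$ is $2$-regular at $N_1$, where $N_1$ is the preimage in $N$ of the submodule of the finite $L$-module $N/N'N^{2^s}$ generated by the images of the components of $w_0$.

By the first assertion of Lemma 4, these conditions hold, with the same $N$, $a$ and $N_1$, throughout a neighbourhood of $w_0$. Every system $w\in F^k$ in this neighbourhood satisfies the hypotheses of Proposition 2. By Lemma 2, it has a solution in an overgroup of $G$ having a solvable normal subgroup with quotient $F/N$. This overgroup is virtually solvable, and it is solvable if $G$ is.

The union of these neighbourhoods is an open set of measure one. Lemma 3 completes the proof of (c) and of the main theorem. ∎
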